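\documentclass[10pt,leqno]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Lw}{{\mathbb L}_\infty^w}
\newcommand{\e}{\varepsilon}
\newcommand{\st}{\;\big|\;}
\newcommand{\andd}{\quad\mbox{\rm and}\quad}

\title{A short proof of the direct and inverse theorems\\
for polynomial approximation with $A^*$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

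\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kopotun's direct, inverse and realization theorems for
uniform approximation with $A^*$ weights that have finitely many zeros. The only
results from approximation theory that we quote are the unweighted inequalities
of Bernstein, Markov and Whitney. We prove the three theorems for an arbitrary
$A^*$ weight, with smoothness measured by errors of local approximation, and
show that Kopotun's modulus is comparable to this measure. The direct and
realization theorems of order $r$ are obtained in the optimal range $n\geq r$.
\end{abstract}

\section{Introduction}

Let $w\geq 0$ be integrable on $[-1,1]$ and not zero almost everywhere. It is
called an $A^*$ weight (see \cite{mt2000}), and we write $w\in A^*$, if for some
$L\geq 1$
\begin{equation}\label{astar}
w(x)\leq \frac{L}{|I|}\int_I w(u)\,du
\quad\mbox{for every interval $I$ and every $x\in I$.}
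\end{equation}
Here and below, ``interval'' means a closed subinterval of $[-1,1]$ of positive
length. We write $\norm{f}{I}$ for the essential supremum of $|f|$ on $I$, and
drop the subscript if $I=[-1,1]$. The space $\Lw$ consists of the real
measurable functions $f$ with $\norm{wf}{}<\infty$, the polynomials of degree
less than $n$ form the space $\Pi_n$, and
\[
E_n(f,I)_w:=\min_{q\in\Pi_n}\norm{w(f-q)}{I},\qquad
E_n(f)_w:=E_n(f,[-1,1])_w .
\]
Put $\varphi(x):=\sqrt{1-x^2}$ and $\rho(h,x):=h\varphi(x)+h^2$. For a set $\Z$
of points $-1\leq z_1<\dots<z_M\leq 1$, let
\begin{align*}
\Z^j_{B,h}&:=\left\{x\in[-1,1]\st |x-z_j|\leq B\rho(h,z_j)\right\},\\
\I_{A,h}&:=\left\{x\in[-1,1]\st |x-z_j|\geq A\rho(h,z_j),\ 1\leq j\leq M\right\}.
\end{align*}
The class $\W^*(\Z)$ of \cite{k} consists of those $w\in A^*$ for which there is
$c_*>0$ such that, for all $\e>0$,
\begin{equation}\label{slow}
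c_*w(y)\leq w(x)\leq c_*^{-1}w(y)
\quad\mbox{if}\quad [x,y]\subset\I_{1,\e}\ \mbox{ and }\ |x-y|\leq\rho(\e,x),
\end{equation}
where $[x,y]$ is the segment joining $x$ and $y$. The main part modulus, the
complete modulus and the realization functional of order $r\in\N$ are
\begin{align*}
\Omega_\varphi^r(f,A,t)_w&:=\sup_{0<h\leq t}
 \norm{w(\cdot)\Delta^r_{h\varphi(\cdot)}(f,\cdot,\I_{A,h})}{},\\
\omega_\varphi^r(f,A,B,t)_w&:=\Omega_\varphi^r(f,A,t)_w
 +\sum_{j=1}^M E_r(f,\Z^j_{B,t})_w,\\
R_{r,\varphi}(f,t,\Pi_n)_w&:=\inf_{P\in\Pi_n}
 \left(\norm{w(f-P)}{}+t^r\|w\varphi^rP^{(r)}\|\right).
\end{align*}
The difference $\Delta_u^r(f,x,S)$ equals
$\sum_{i=0}^r(-1)^{r-i}\binom ri f(x+(i-r/2)u)$ when $S$ contains
$[x-ru/2,x+ru/2]$, and is zero when it does not.

Our subject is the following result of K.~A.~Kopotun, which extends the direct
and inverse theorems of G.~Mastroianni and V.~Totik for generalized Jacobi
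weights \cite[Theorem 1.4]{mt2001}.

\begin{theorema}[{\cite[Theorems 6.1, 7.1 and 8.1]{k}}]\label{thmA}
Let $w\in\W^*(\Z)$, $f\in\Lw$, $r\in\N$ and $A,B>0$.
\begin{enumerate}[\rm (i)]
\item If $\vartheta>0$, $\nu_0\geq r$ and $n\geq N(r,\vartheta,w)$, then some
$P_n\in\Pi_n$ satisfies
\[
\norm{w(f-P_n)}{}+n^{-\nu}\|w\varphi^\nu P_n^{(\nu)}\|
\leq c\,\omega_\varphi^r(f,1,B,\vartheta/n)_w,\quad r\leq\nu\leq\nu_0 .
\]
\item For all $n\in\N$,
\[
\omega_\varphi^r(f,A,B,1/n)_w\leq c\,n^{-r}\sum_{k=1}^n k^{r-1}E_k(f)_w .
\]
\item If $0<\vartheta_1\leq nt\leq\vartheta_2$ and $n\geq N(r,\vartheta_1,w)$,
then
\[
R_{r,\varphi}(f,1/n,\Pi_n)_w\sim\omega_\varphi^r(f,A,B,t)_w .
\]
\end{enumerate}
None of the constants depends on $f$, $n$ or $t$.
\end{theorema}

The only proof known to us is the one in \cite{k}. It modifies $f$ near $\Z$,
estimates a modulus of the new function with respect to an averaged weight
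$w_n$, and applies the Jackson theorem for $w_n$ from \cite{k-acta}. It also
uses the weighted Remez and Bernstein inequalities of \cite{mt2000}, and a
separate study of how the modulus changes with $A$, $B$ and $t$.

The proof below needs none of these results. It is organized around one
quantity. Let
\[
d(x,y):=|\arccos x-\arccos y|\andd \ell(I):=\int_I\frac{du}{\varphi(u)},
\]
so that the \emph{angular length} $\ell(I)$ is the $d$-distance between the
endpoints of $I$, and set
\[
\E_r(f,t)_w:=\sup\left\{E_r(f,I)_w\st \ell(I)\leq t\right\}.
\]
This is a seminorm in $f$ that vanishes on $\Pi_r$, is at most $\norm{wf}{}$,
and is nondecreasing in $t$. There are three steps.

First, $\E_r$ is comparable to $\omega_\varphi^r$ (Proposition~\ref{compare}),
because a short enough interval either lies in some $\Z^j_{B,t}$ or carries an
almost constant weight. Since we may take the intervals as short as we like
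relative to $t$, the parameters $A$ and $B$ never have to be changed. Second,
for a polynomial, $\E_r$ is equivalent to the weighted norm of the $r$th
derivative (Theorem~\ref{poly}). This is seen on a single interval where that
derivative is almost extremal. It yields the derivative bounds in (i), all of
(ii), and half of (iii). Third, the local best approximants of $f$ are averaged
against a Jackson kernel (Theorem~\ref{direct}).

Parts (i), (ii) and (iii) of Theorem~\ref{thmA} are contained in
Corollary~\ref{directcor}, Theorem~\ref{inverse} and Theorem~\ref{real},
with $N=r$. Condition \eqref{slow} is used in the first step only, and so the
results stated in terms of $\E_r$ hold for all $A^*$ weights.

The individual devices are not new. Passing from local to global polynomial
approximation goes back at least to Brudnyi \cite{br} and to Dzyadyk and
Konovalov \cite{dk}; see also Dubiner \cite{du}. Dai and Prymak \cite{dp}
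combine Whitney's inequality, a local modulus and a polynomial partition of
unity in the unweighted multivariate setting, and \cite{k-acta,k-singular} also
start from local approximants. Regularizing a weight at the scale $\rho(1/n,x)$
and using a polynomial multiplier to reach the unweighted Bernstein inequality
are ideas from \cite{mt2000}. Lemma~\ref{peak}(ii) adapts the classical
observation that a polynomial stays large near its maximum, and the first
inequality of Theorem~\ref{poly} is of Nikolskii--Stechkin type. Our
contribution is the short route from these devices to Theorem~\ref{thmA}.

From now on $r\in\N$ is fixed. Positive constants $c$ may change from one
occurrence to the next. They depend only on $r$, on $L$ (and on $c_*$ and $M$
when $w\in\W^*(\Z)$), and on those of the parameters
$A,B,\lambda,\nu,\vartheta,\vartheta_1,\vartheta_2$ that occur in the statement
at hand. We write $X\sim Y$ if $c^{-1}X\leq Y\leq cX$.

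\section{Some properties of intervals and $A^*$ weights}

\begin{lemma}
For every interval $I$,
\begin{align}
|I|&\leq\rho(\ell(I),x)\leq 9|I| &&\mbox{for all $x\in I$,}\label{length}\\
|I|&\leq\ell(I)\varphi(x) &&\mbox{if $x$ is the midpoint of $I$.}\label{mid}
\end{align}
\end{lemma}

\begin{proof}
Write $I=[\cos\beta,\cos\alpha]$ with $0\leq\alpha<\beta\leq\pi$, and
$\ell:=\ell(I)=\beta-\alpha$. Then
$|I|=\int_\alpha^\beta\sin u\,du\leq\ell(\varphi(x)+\ell)$. By concavity, this
integral is at least $(\ell/2)\max_{[\alpha,\beta]}\sin$. The maximum is at
least $\varphi(x)$, and also at least $\sin(\ell/2)\geq\ell/\pi$. Hence
$\rho(\ell,x)\leq(2+2\pi)|I|$, and \eqref{length} follows. Inequality
\eqref{mid} is Jensen's inequality for the convex function $1/\varphi$.
\end{proof}

The ratio $\rho(at,x)/\rho(t,x)$ lies between $a$ and $a^2$. Therefore
\eqref{length} shows that, for $x,y\in[-1,1]$, $a,t>0$ and intervals $I,J$,
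\begin{align}
d(x,y)\leq t\ &\Longrightarrow\ |x-y|\leq\rho(t,x),\label{g1}\\
|x-y|\leq a\rho(t,x)\ &\Longrightarrow\ d(x,y)\leq(9a+1)t,\label{g2}\\
I\subset J\ &\Longrightarrow\ |J|/|I|\leq 9\,(\ell(J)/\ell(I))^2.\label{g3}
\end{align}

\begin{lemma}\label{weight}
Let $w\in A^*$. There are $s_0,s\in\N$, depending only on $r$ and $L$, with the
following properties for all intervals $I\subset J$.
\begin{enumerate}[\rm (i)]
\item $\norm{w}{J}\leq c\,(|J|/|I|)^{s_0}\norm{w}{I}$. In particular,
$\norm{w}{I}>0$.
\item For every $g\in C(I)$ there are $y_0,\dots,y_r\in I$, at mutual distances
at least $|I|/(2r+1)$, such that $\norm{w}{I}|g(y_i)|\leq c\norm{wg}{I}$ for
$0\leq i\leq r$.
\item $\norm{wq}{J}\leq c\,(\ell(J)/\ell(I))^{s}\norm{wq}{I}$ for all
$q\in\Pi_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{astar}, $w$ is bounded and, if $|J\setminus I|\leq|J|/(2L)$,
\[
\norm{w}{J}\leq\frac{L}{|J|}
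\left(|I|\norm{w}{I}+|J\setminus I|\norm{w}{J}\right)
\leq L\norm{w}{I}+\tfrac12\norm{w}{J},
\]
that is, $\norm{w}{J}\leq 2L\norm{w}{I}$. In general, $J$ is reached from $I$ by
at most $1+c\ln(|J|/|I|)$ such enlargements
(cf.\ \cite[Theorem 6.1]{mt2000}).

(ii) Cut $I$ into $2r+1$ equal parts, and let $I'$ run through the first, the
third, and so on. The set of $y\in I'$ with $w(y)>\norm{w}{I'}/2$ has positive
measure, so it contains a point where $w|g|\leq\norm{wg}{I}$. These points will
do, since $\norm{w}{I}\leq c\norm{w}{I'}$ by (i).

(iii) Take the points from (ii) for $g=q$. Lagrange's interpolation formula
gives $\norm{q}{J}\leq c(|J|/|I|)^r\max_i|q(y_i)|$. Hence
\[
\norm{wq}{J}\leq\norm{w}{J}\norm{q}{J}\leq c\,(|J|/|I|)^{s_0+r}\norm{wq}{I},
\]
and by \eqref{g3} we may take $s:=2(s_0+r)$.
\end{proof}

\section{Weighted moduli and local approximation}

Whitney's inequality (\cite{wh}; see also \cite[Chapter 6]{dl}) states that,
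for every $g\in C(J)$, there is $q\in\Pi_r$ with
\begin{equation}\label{whitney}
\norm{g-q}{J}\leq c(r)\sup_{u>0,\;x\in J}|\Delta_u^r(g,x,J)| .
\end{equation}
It remains true for essentially bounded $g$, with the supremum replaced by the
essential supremum $D$ over the pairs $(x,u)$. Indeed, if $J=[a,b]$, then
$g_\eta(x):=\eta^{-1}\int_0^\eta g(x+v)\,dv$ is continuous on $[a,b-\eta]$. Its
$r$th differences there are bounded by $D$ for almost every step $u$, and hence
for every step. So $\norm{g_\eta-q_\eta}{[a,b-\eta]}\leq c(r)D$ for some
$q_\eta\in\Pi_r$. As $\eta\to0$, we have $g_\eta\to g$ almost everywhere, and
the bounded family $(q_\eta)$ has a convergent subsequence.

The next lemma, a form of \cite[Lemma 2.3]{k-singular}, is our only use of
\eqref{slow}.

\begin{lemma}\label{flat}
Let $w\in\W^*(\Z)$ and $A,\lambda,h>0$. If $J\subset\I_{A,h}$ is an interval
with $\ell(J)\leq\lambda h$, then $w(x)\sim\norm{w}{J}$ for all $x\in J$.
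\end{lemma}

\begin{proof}
With $\e:=\min\{A,1\}h$ we have $J\subset\I_{1,\e}$. Any two points of $J$ are
joined within $J$ by $\lceil\lambda/\min\{A,1\}\rceil$ steps of $d$-length at
most $\e$. By \eqref{g1}, condition \eqref{slow} applies to each step.
\end{proof}

\begin{proposition}\label{compare}
Let $w\in\W^*(\Z)$ and $A,B>0$, and put
\[
\delta:=\frac{\min\{B,1\}}{9A+2}\andd\Lambda:=18(r+B)+4 .
\]
Then, for all $f\in\Lw$ and $t>0$,
\[
c^{-1}\E_r(f,\delta t)_w\leq\omega_\varphi^r(f,A,B,t)_w
\leq c\,\E_r(f,\Lambda t)_w .
\]
\end{proposition}

\begin{proof}
For $|x|<1$ and $h>0$, let $S(x,h):=[x-rh\varphi(x)/2,\,x+rh\varphi(x)/2]$. To
prove the first inequality, put $\tau:=\delta t\leq t$ and take an interval $J$
with $\ell(J)\leq\tau$.

{\bf Case 1: $J\not\subset\I_{A,\tau}$.}
By \eqref{g2}, some point of $J$ is within $d$-distance $(9A+1)\tau$ of some
$z_j$. Then all of $J$ is within $d$-distance $(9A+2)\tau=\min\{B,1\}t$ of
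$z_j$. By \eqref{g1}, $J\subset\Z^j_{B,t}$, and so
$E_r(f,J)_w\leq E_r(f,\Z^j_{B,t})_w$.

{\bf Case 2: $J\subset\I_{A,\tau}$.}
By Lemma~\ref{flat}, $w\sim\norm{w}{J}$ on $J$, and in particular $f$ is
essentially bounded there. If $S(x,h)\subset J$, then \eqref{mid} gives
$rh\leq\ell(S(x,h))\leq\tau$, so that $h\leq t$ and $J\subset\I_{A,h}$. Thus,
for every $h>0$ and almost every $x$,
\[
\norm{w}{J}|\Delta^r_{h\varphi(x)}(f,x,J)|\leq c\,\Omega_\varphi^r(f,A,t)_w .
\]
By Fubini's theorem and the substitution $u=h\varphi(x)$, the same bound holds
for $\norm{w}{J}|\Delta^r_u(f,x,J)|$ at almost every $(x,u)$. Whitney's
inequality now gives $E_r(f,J)_w\leq c\,\Omega_\varphi^r(f,A,t)_w$.

We turn to the second inequality. By \eqref{g2},
\[
\ell(\Z^j_{B,t})\leq(18B+2)t\andd
\ell(S(x,h))\leq(9r+2)h\quad\mbox{if }S(x,h)\subset[-1,1].
\]
The first bound gives $E_r(f,\Z^j_{B,t})_w\leq\E_r(f,\Lambda t)_w$. Next, choose
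finitely many intervals $J$ with $\ell(J)\leq\Lambda t$ so that every interval
of angular length at most $\Lambda t/2$ lies in one of them. Let $q_J\in\Pi_r$
attain $E_r(f,J)_w$, and fix $0<h\leq t$. If $S(x,h)\subset\I_{A,h}$, then
$S(x,h)$ lies in one of these $J$. Since $r$th differences annihilate $q_J$,
Lemma~\ref{flat} applied to $S(x,h)$ yields
\[
w(x)|\Delta^r_{h\varphi(x)}(f,x,\I_{A,h})|
\leq c\sum_{i=0}^r|w(f-q_J)|\bigl(x+(i-r/2)h\varphi(x)\bigr).
\]
Each map $x\mapsto x+(i-r/2)h\varphi(x)$ has at most one critical point in
$(-1,1)$, so preimages of null sets are null. The right-hand side is therefore
at most $c\,\E_r(f,\Lambda t)_w$ for almost all such $x$.
\end{proof}

\section{Auxiliary results on polynomials}

For $p,\sigma\in\N$, the Jackson kernel
\[
K_{p,\sigma}(u):=\left(\frac{\sin(pu/2)}{p\sin(u/2)}\right)^{2\sigma}
\]
is an even trigonometric polynomial of degree $\sigma(p-1)$. For $|u|\leq\pi$,
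the fraction is at most $\min\{1,\pi/(p|u|)\}$ in absolute value, and so
\begin{equation}\label{kernel}
K_{p,\sigma}(0)=1,\qquad
0\leq K_{p,\sigma}(u)\leq c(\sigma)(1+p|u|)^{-2\sigma},\quad|u|\leq\pi .
\end{equation}
The inequalities of Bernstein and Markov (see \cite[Chapter 4]{dl}) state that
$\norm{\varphi Q'}{}\leq m\norm{Q}{}$ and $\norm{Q'}{}\leq m^2\norm{Q}{}$ for
polynomials $Q$ of degree at most $m$. With $\rho_n(x):=\rho(1/n,x)$, they give
\begin{equation}\label{bm}
\norm{\rho_nQ'}{}\leq 2k^2\norm{Q}{},\quad Q\in\Pi_{kn},\ k\in\N .
\end{equation}

Fix $w\in A^*$ and $n\in\N$. Let $U(x):=\{y\in[-1,1]\st d(x,y)\leq1/n\}$, so
that $1/n\leq\ell(U(x))\leq2/n$. For integers $\nu\geq0$, put
\[
V_\nu(x):=\rho_n(x)^\nu\norm{w}{U(x)}\andd
[Q]_\nu:=\sup_{|x|\leq1}V_\nu(x)|Q(x)| .
\]
We need two properties of $V_\nu$. The first is
\begin{equation}\label{temper}
V_\nu(x)\leq c\,(1+nd(x,y))^{s+\nu}\,V_\nu(y),\quad x,y\in[-1,1].
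\end{equation}
To see this, apply Lemma~\ref{weight}(iii) with $q=1$ to $U(y)$ and the convex
hull of $U(x)\cup U(y)$, and note that $|\varphi(x)-\varphi(y)|\leq d(x,y)$
implies $\rho_n(x)\leq(1+nd(x,y))\rho_n(y)$. The second is that, for $\lambda>0$
and $x\in I$,
\begin{equation}\label{loc}
\begin{aligned}
|I|^\nu\norm{w}{I}&\leq cV_\nu(x)&&\mbox{if }\ell(I)\leq\lambda/n,\\
|I|^\nu\norm{w}{I}&\sim V_\nu(x)&&\mbox{if }\ell(I)=\lambda/n .
\end{aligned}
\end{equation}
This follows from \eqref{length} and Lemma~\ref{weight}(iii), with $q=1$ and
$J=I\cup U(x)$.

\begin{lemma}\label{peak}
Let $Q\in\Pi_n$, $\nu\geq0$ and $\lambda>0$. Then
\begin{enumerate}[\rm (i)]
\item $[Q']_{\nu+1}\leq c\,[Q]_\nu$, with $c$ independent of $\lambda$;
\item $[Q]_\nu\leq c\,|I|^\nu\norm{w}{I}\min_I|Q|$ for some interval $I$ with
$\ell(I)\leq\lambda/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $x=\cos\theta$, $0\leq\theta\leq\pi$. With $K:=K_{n,s+\nu}$, the formula
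$G(\cos u):=K(u-\theta)+K(u+\theta)$ defines a polynomial
$G\in\Pi_{(s+\nu)n}$. For $0\leq u\leq\pi$, the distance from $u+\theta$ to
$2\pi\bZ$ is at least $|u-\theta|$. Hence, by \eqref{kernel},
\[
G(x)\geq1\andd 0\leq G(y)\leq c\,(1+nd(x,y))^{-s-\nu},\quad|y|\leq1,
\]
and \eqref{temper} gives $V_\nu(x)\norm{QG}{}\leq c[Q]_\nu$. Applying
\eqref{bm} to $QG$ and to $G$, we get
\[
\rho_n(x)|Q'(x)|\leq\rho_n(x)\left|(QG)'(x)-Q(x)G'(x)\right|
\leq c\norm{QG}{}+c|Q(x)| .
\]
Now multiply by $V_\nu(x)$.

(ii) Choose $x$ with $V_\nu(x)|Q(x)|\geq[Q]_\nu/2$. By (i) and \eqref{temper},
there is a constant $c_1$ such that
\[
|Q'(y)|\leq c\,[Q]_\nu/V_{\nu+1}(x)\leq c_1|Q(x)|/\rho_n(x),\quad y\in U(x).
\]
Let $\e:=\min\{1,\lambda,1/(2c_1)\}$, and take an interval $I\ni x$ with
$\ell(I)=\e/n$. Then $I\subset U(x)$, and $|I|\leq\e\rho_n(x)$ by
\eqref{length}. So $|Q|\geq|Q(x)|/2$ on $I$, and
$[Q]_\nu\leq4V_\nu(x)\min_I|Q|$. It remains to use \eqref{loc} with $\e$ in
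place of $\lambda$.
\end{proof}

\begin{theorem}\label{poly}
Let $w\in A^*$, $\lambda>0$ and $\nu\geq r$. For all $n\in\N$ and $P\in\Pi_n$,
\[
n^{-\nu}\|w\varphi^\nu P^{(\nu)}\|\leq c\,\E_r(P,\lambda/n)_w
\leq c\,n^{-r}\|w\varphi^rP^{(r)}\| .
\]
\end{theorem}

\begin{proof}
Put $Q:=P^{(r)}$. Since $w(x)\leq L\norm{w}{U(x)}$ and $\varphi/n\leq\rho_n$,
Lemma~\ref{peak}(i) gives
\[
n^{-\nu}\|w\varphi^\nu P^{(\nu)}\|\leq L\,[P^{(\nu)}]_\nu\leq c\,[Q]_r .
\]
If $\ell(J)\leq\lambda/n$ and $|Q|$ attains its maximum over $J$ at $x$, then by
Taylor's formula and \eqref{loc},
$E_r(P,J)_w\leq|J|^r\norm{w}{J}|Q(x)|\leq c[Q]_r$. Thus also
$\E_r(P,\lambda/n)_w\leq c[Q]_r$, and it suffices to show that
\begin{equation}\label{two}
[Q]_r\leq c\,\E_r(P,\lambda/n)_w\andd
[Q]_r\leq c\,n^{-r}\norm{w\varphi^rQ}{} .
\end{equation}
Let $I$ be the interval from Lemma~\ref{peak}(ii), so that
$\ell(I)\leq\lambda/n$ and $[Q]_r\leq c|I|^r\norm{w}{I}\min_I|Q|$.

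Let $q\in\Pi_r$ attain $E_r(P,I)_w$, and take the points $y_0,\dots,y_r$ of
Lemma~\ref{weight}(ii) for $g:=P-q$. The divided difference of $g$ at these
points equals $Q(\xi)/r!$ for some $\xi\in I$. Because the points are
separated, it is at most $c|I|^{-r}\max_i|g(y_i)|$ in absolute value. Hence
\[
[Q]_r\leq c\norm{w}{I}\max_i|g(y_i)|\leq c\,E_r(P,I)_w,
\]
which gives the first inequality in \eqref{two}.

Let $I'$ be the middle third of $I$. Each $y\in I'$ is the midpoint of a
subinterval of $I$ of length $2|I|/3$, so $|I|\leq c\varphi(y)/n$ by
\eqref{mid}. Also, $\norm{w}{I}\leq c\norm{w}{I'}$ by Lemma~\ref{weight}(i).
Therefore $[Q]_r\leq cn^{-r}\norm{w\varphi^rQ}{I'}$, which gives the second.
\end{proof}

\section{Direct theorem}

\begin{theorem}\label{direct}
Let $w\in A^*$, $f\in\Lw$ and $\lambda>0$. For each $n\geq r$ there is
$P_n\in\Pi_n$ such that
\begin{equation}\label{d1}
\norm{w(f-P_n)}{}\leq c\,\E_r(f,\lambda/n)_w .
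\end{equation}
Every $P_n\in\Pi_n$ with this property also satisfies
\begin{equation}\label{d2}
\|w\varphi^\nu P_n^{(\nu)}\|\leq c\,n^\nu\,\E_r(f,\lambda/n)_w,\quad\nu\geq r .
\end{equation}
\end{theorem}

\begin{proof}
Write $\E:=\E_r(f,\lambda/n)_w$, $m:=n\lceil2\pi/\lambda\rceil$ and $h:=\pi/m$.
For $k\in\bZ$, let
\[
I_k:=\{\cos u\st kh\leq u\leq(k+1)h\}\andd J_k:=I_{k-1}\cup I_k .
\]
Then $\ell(I_k)=h$, $\ell(J_k)\leq2h\leq\lambda/n$ and $J_{-k}=J_k=J_{k+2m}$.
So we can choose $q_k\in\Pi_r$ with
\[
\norm{w(f-q_k)}{J_k}\leq\E\andd q_{-k}=q_k=q_{k+2m} .
\]
Since $I_i\subset J_i\cap J_{i+1}$, we have
$\norm{w(q_i-q_{i+1})}{I_i}\leq2\E$. The convex hull of $I_i\cup I_j$ has
angular length at most $(1+|i-j|)h$, so Lemma~\ref{weight}(iii) gives
$\norm{w(q_i-q_{i+1})}{I_j}\leq c(1+|i-j|)^s\E$. Telescoping from $q_j$ to
$q_k$, we obtain
\begin{equation}\label{chain}
\norm{w(f-q_k)}{I_j}\leq c\,(1+|k-j|)^{s+1}\E,\quad j,k\in\bZ .
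\end{equation}

Let $K:=K_{p,\sigma}$ with $\sigma:=s+2$ and $p:=\lceil(n-r+1)/\sigma\rceil$.
The degree of $K$ is at most $n-r$. Also, $p\geq n/(r\sigma)$, and so
$ph\geq c^{-1}$. In the sums below, $k$ runs over any $2m$ consecutive
integers; by periodicity the choice does not matter. As the degree of $K$ is
less than $2m$, the sum $\kappa:=\sum_kK(\theta-kh)$ does not depend on
$\theta$, and $\kappa\geq K(0)=1$. The right-hand side of
\[
P_n(\cos\theta):=\kappa^{-1}\sum_kK(\theta-kh)\,q_k(\cos\theta)
\]
is an even trigonometric polynomial of degree at most $n-1$, so this formula
defines $P_n\in\Pi_n$.

For $jh\leq\theta\leq(j+1)h$, sum over $j-m<k\leq j+m$. Then
$(|k-j|-1)h\leq|\theta-kh|\leq\pi$, and \eqref{kernel} gives
$K(\theta-kh)\leq c(1+|k-j|)^{-2\sigma}$. The coefficients
$\kappa^{-1}K(\theta-kh)$ add up to $1$, so by \eqref{chain}
\[
\norm{w(f-P_n)}{I_j}\leq c\,\E\sum_k(1+|k-j|)^{s+1-2\sigma}\leq c\,\E .
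\]
The intervals $I_j$ cover $[-1,1]$, and \eqref{d1} follows.

Finally, \eqref{d1} implies
$\E_r(P_n,\lambda/n)_w\leq\E+\norm{w(f-P_n)}{}\leq c\,\E$, and
Theorem~\ref{poly} gives \eqref{d2}.
\end{proof}

Taking $\lambda:=\delta\vartheta$, with $\delta$ from
Proposition~\ref{compare}, we obtain Theorem~\ref{thmA}(i) in the following
form.

\begin{corollary}\label{directcor}
Let $w\in\W^*(\Z)$, $f\in\Lw$ and $A,B,\vartheta>0$. For each $n\geq r$ there is
$P_n\in\Pi_n$ such that, for all $\nu\geq r$,
\[
\norm{w(f-P_n)}{}+n^{-\nu}\|w\varphi^\nu P_n^{(\nu)}\|
\leq c\,\omega_\varphi^r(f,A,B,\vartheta/n)_w .
\]
\end{corollary}

\begin{remark}
By Theorem~\ref{direct}, a polynomial of best weighted approximation to $f$ can
serve as $P_n$. The range $n\geq r$ cannot be enlarged: for $f(x)=x^{r-1}$ the
modulus vanishes, whereas $E_n(f)_w>0$ if $n<r$.
\end{remark}

\section{Inverse theorem}

\begin{theorem}\label{inverse}
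Let $w\in A^*$, $f\in\Lw$ and $\lambda>0$. For all $n\in\N$,
\[
\E_r(f,\lambda/n)_w\leq c\,n^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_w .
\]
If $w\in\W^*(\Z)$ and $A,B>0$, then the same bound holds for
$\omega_\varphi^r(f,A,B,1/n)_w$.
\end{theorem}

\begin{proof}
Let $P\in\Pi_k$ with $k\leq n$. Using Theorem~\ref{poly} first for $n$ and then
for $k$, we get
\begin{equation}\label{scale}
\E_r(P,\lambda/n)_w\leq c\,n^{-r}\|w\varphi^rP^{(r)}\|
\leq c\,(k/n)^r\E_r(P,1/k)_w\leq c\,(k/n)^r\norm{wP}{} .
\end{equation}
The rest is Bernstein's dyadic argument. Let $2^m\leq n<2^{m+1}$, and let
$Q_i\in\Pi_{2^i}$ attain $E_{2^i}(f)_w$. In the decomposition
\[
f=(f-Q_m)+Q_0+\sum_{i=1}^m(Q_i-Q_{i-1}),
\]
$Q_0$ is a constant and $\norm{w(Q_i-Q_{i-1})}{}\leq2E_{2^{i-1}}(f)_w$. By
\eqref{scale} and the monotonicity of $E_k(f)_w$ in $k$,
\[
\E_r(f,\lambda/n)_w\leq c\,n^{-r}\sum_{i=0}^m2^{ir}E_{2^i}(f)_w
\leq c\,n^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_w .
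\]
For the last assertion, take $\lambda:=\Lambda$ and apply
Proposition~\ref{compare}.
\end{proof}

\section{Realization functionals}

\begin{theorem}\label{real}
Let $w\in A^*$, $f\in\Lw$, $\lambda>0$ and $n\geq r$. Then
\begin{equation}\label{r1}
R_{r,\varphi}(f,1/n,\Pi_n)_w\sim\E_r(f,\lambda/n)_w .
\end{equation}
If $w\in\W^*(\Z)$, $A,B>0$ and $0<\vartheta_1\leq nt\leq\vartheta_2$, then also
\begin{equation}\label{r2}
R_{r,\varphi}(f,1/n,\Pi_n)_w\sim\omega_\varphi^r(f,A,B,t)_w .
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{direct} with $\nu=r$ bounds the left-hand side of \eqref{r1} by a
multiple of the right-hand side. Conversely, for any $P\in\Pi_n$,
Theorem~\ref{poly} gives
\[
\E_r(f,\lambda/n)_w\leq\norm{w(f-P)}{}+\E_r(P,\lambda/n)_w
\leq\norm{w(f-P)}{}+c\,n^{-r}\|w\varphi^rP^{(r)}\| .
\]
This proves \eqref{r1}. By Proposition~\ref{compare},
\[
c^{-1}\E_r(f,\delta\vartheta_1/n)_w\leq\omega_\varphi^r(f,A,B,t)_w
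\leq c\,\E_r(f,\Lambda\vartheta_2/n)_w,
\]
and \eqref{r2} follows by applying \eqref{r1} to the two outer terms.
\end{proof}

\end{document}
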